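\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\on}{\operatorname}
\newcommand{\Hyp}{\on{Hyp}}
\newcommand{\Teich}{\on{Teich}}
\newcommand{\Diff}{\on{Diff}}
\newcommand{\oz}{\mathsf{o}}
\newcommand{\DiffO}{{}^0\!\Diff_\oz}
\newcommand{\tDiff}{\widetilde{\Diff}_\oz}
\newcommand{\pS}{\partial\Sigma}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\f}{\frac}
\newcommand{\p}{\partial}
\newcommand{\hh}{\tfrac{1}{2}}
\newcommand{\ol}{\overline}
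\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\d}{\mathsf{d}}

\begin{document}
\sloppy

\title[Lambda lengths and ideal boundary]{Lambda lengths and the symplectic structure\\ of Teichm\"uller spaces with ideal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseev and Meinrenken proved that the infinite-dimensional Teichm\"uller space of a surface with ideal boundary is a Hamiltonian Virasoro space, and that its symplectic form satisfies a Wolpert formula. We give a short, elementary proof of these results, without gauge theory or symplectic reduction. The symplectic form is written as Penner's sum over the triangles of an arbitrary triangulation, plus one integral for each boundary edge. It is visibly closed, and it is independent of the triangulation by the Ptolemy relation. The moment map condition is an integration by parts, and the terms $\hh\,\d\ell\wedge\d\tau$ of the Wolpert formula come from two triangles each.
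\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Sigma$ be a compact, connected, oriented surface of genus $g$ with $r\ge 0$ boundary circles, other than a sphere or a torus. A \emph{hyperbolic structure} on $\Sigma$ is a maximal oriented atlas modeled on the closed hyperbolic plane $\ol\HH=\HH\cup\R\cup\{\infty\}$, with transition maps in $G=\on{PSL}(2,\R)$. The boundary lies at infinite distance for the resulting metric, and is called the \emph{ideal boundary}. Write $\Hyp(\Sigma)$ for the set of hyperbolic structures, and $\DiffO(\Sigma)$ for the identity component of the group of diffeomorphisms fixing $\pS$ pointwise. The Teichm\"uller space
\[ \Teich(\Sigma)=\Hyp(\Sigma)/\DiffO(\Sigma)\]
has infinite dimension when $r>0$. The mapping class group acts on it, and so does the universal cover $\tDiff(\pS)$ of the identity component of $\Diff(\pS)$.

The purpose of this paper is to give a simpler proof of the following four theorems of Alekseev and Meinrenken \cite{AM}.

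\bigskip\noindent{\bf Theorem A.}
There is a closed, weakly nondegenerate 2-form $\omega$ on $\Teich(\Sigma)$ which is natural with respect to orientation preserving diffeomorphisms of surfaces. In particular, the mapping class group and $\tDiff(\pS)$ preserve $\omega$.
\bigskip

Let $x$ be a coordinate on $\pS$, and $f(x)$ the boundary value of a hyperbolic chart. The Schwarzian derivative $\Sch$ gives a \emph{Hill potential} $T=\hh\Sch(f)$, and a Hill operator $L=\f{d^2}{dx^2}+T$. Hill operators make up the hyperplane at level $1$ in the smooth dual of the Virasoro algebra $\mathfrak{vir}(\pS)$; see \cite{OT1}.

\bigskip\noindent{\bf Theorem B.}
The map $\Phi=-L\colon \Teich(\Sigma)\to \mathfrak{vir}(\pS)^*_{-1}$ is an equivariant moment map for the action of $\tDiff(\pS)$. That is, the generating vector field $v^\sharp$ of a vector field $v(x)\p_x$ on $\pS$ satisfies
\[ \iota(v^\sharp)\omega=\int_{\pS} v\ \d T\ dx.\]
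\smallskip

Throughout, $\d$ is the exterior differential on $\Hyp(\Sigma)$ or $\Teich(\Sigma)$, and primes are $x$-derivatives. To express $T$ through the metric, take oriented local coordinates $x,y$, with $y$ a boundary defining function.

\bigskip\noindent{\bf Theorem C.}
Write the area form as $y^{-2}(a(x)+O(y))\,dx\wedge dy$. The curves $y=\on{const}$ have geodesic curvature $1+c(x)y^2+O(y^3)$ for a smooth function $c$, and
\[ T=\f12\left(\f{a''}{a}-\f32\Big(\f{a'}{a}\Big)^2\right)+\f{a^2}{2}\,c.\]
\smallskip

For $\chi(\Sigma)<0$, a pants decomposition gives Fenchel-Nielsen parameters on $\Teich(\Sigma)$. Each of the $3g-3+r$ interior curves has a length $\ell_i$ and a twist $\tau_i$. Each boundary circle has the length $b_j$ of the geodesic homotopic to it, and a reparametrization $F_j\in\tDiff(S^1)$.

\bigskip\noindent{\bf Theorem D.}
For $\chi(\Sigma)<0$,
\[ \omega=\f12\sum_{i=1}^{3g-3+r}\d\ell_i\wedge\d\tau_i
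-\f14\sum_{j=1}^r\d\int_{S^1}\Big(b_j^2\,F_j'\,\d F_j+\f{\d F_j''}{F_j'}\Big)dx.\]
\smallskip

The proof in \cite{AM} starts from the Atiyah-Bott form on a space of connections. It requires normal forms for a principal bundle with a developing section, an analysis of the automorphism group of this bundle, and two infinite-dimensional symplectic reductions, the second of Drinfeld-Sokolov type. The extensions to projective structures by Khazaeipoul-Meinrenken \cite{KM} and to cone singularities by Alekseev-Dalipi-Shatashvili \cite{ADS} also rest on the Atiyah-Bott form.

We replace this construction by a formula. Let $D$ be the developing map of a hyperbolic structure. For two points $p,q$ of the universal cover, put
\[ \theta_{pq}=\f12\,\d\log\f{(D(p)-D(q))^2}{D_p\,D_q},\]
where $D_p\in\C$ is the derivative of $D$ along a chosen tangent vector at $p$. Then, for any triangulation of $\Sigma$,
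\begin{equation}\label{eq:main}
\begin{split}
\omega={}&\on{Re}\sum_{\text{triangles }pqw}(\theta_{pq}-\theta_{qw})\wedge(\theta_{pw}-\theta_{qw})\\
&+\sum_{\text{boundary edges }pq}\ \int_p^q\theta_{px}\wedge\p_x\theta_{px}\ dx.
\end{split}
\end{equation}
This form is closed, because each $\theta_{pq}$ is. It does not depend on the triangulation, because it is the value of a relative cocycle on the fundamental class. We may therefore adapt the triangulation to each question. For the action of a vector field, we keep the vertices away from its support, and only the integrals contribute. For a twist, we cut a collar into two triangles, and only these contribute. Nondegeneracy is then checked directly. The argument covers the disk, the annulus and closed surfaces, and it assumes nothing about the Weil-Petersson form. The background we use is the classical description of $\Teich(\Sigma)$ as a manifold. The resulting form is that of \cite{AM} (Remark \ref{rem:same}), although we do not rederive its description as a reduced Atiyah-Bott form.

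The ingredients of \eqref{eq:main} have a history. Lambda lengths, the sum over triangles, and its invariance under Ptolemy transformations are due to Penner \cite{Pe1,Pe2}, for surfaces with cusps. Fock-Goncharov \cite[Section 15]{FG} obtain forms of this type by evaluating a $K_2$-valued class on the fundamental cycle. Lam \cite{La} uses the complexified sum for triangulations of closed surfaces, and compares it with Goldman's form. For the disk, Penner \cite{Pe3} and Ovsienko-Tabachnikov \cite{OT2} recover the symplectic form of the Virasoro orbit as a limit of such sums, and our boundary integral is of the kind found in \cite{OT2}. What we add is the observation that the sum and the integral together form a relative cocycle on any surface, and the proof of Theorems A, B and D from this fact.

In the proof of Theorem D, the reflection argument is Wolpert's \cite{Wo}. The localization to collars and the use of the moment map for the boundary terms follow \cite{AM}, where the former is adapted from Saad-Shenker-Stanford \cite{SSS}. Other recent proofs of Wolpert's formula for closed surfaces are due to Kawazumi \cite{Ka} and Ablondi \cite{Ab}. Our proof of Theorem C is the calculation of \cite{AM} and Maldacena-Stanford-Yang \cite{MSY}, shortened by the chain rule.

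The paper is organized as follows. Section \ref{sec:hyp} collects the background on developing maps and Fenchel-Nielsen parameters. Section \ref{sec:form} constructs $\omega$ on $\Hyp(\Sigma)$. In Section \ref{sec:moment} we show that it descends to $\Teich(\Sigma)$, and prove Theorems B and C. In Section \ref{sec:wolpert} we prove Theorem D, complete the proof of Theorem A by checking nondegeneracy, and recover the Darboux coordinates of \cite{AM}.

\section{Hyperbolic structures with ideal boundary}\label{sec:hyp}

\subsection{Developing maps}
By continuation of charts, a hyperbolic structure $h$ gives a \emph{developing map} $D\colon\tS\to\ol\HH$ on the universal cover. It is a local diffeomorphism, unique up to composition with an element of $G$, and equivariant for the holonomy homomorphism $\pi_1(\Sigma)\to G$.

The map $D$ is injective. Indeed, near $\pS$ the metric is $y^{-2}$ times a smooth metric, so it is complete, and $D$ maps the interior of $\tS$ bijectively onto $\HH$. If two points of $\tS$ had the same image, then disjoint neighborhoods of these points would have images meeting in $\HH$, which is impossible.

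A family of hyperbolic structures, parametrized by a finite-dimensional manifold, is \emph{smooth} if it locally admits developing maps that are jointly smooth in the parameter and the point of $\tS$. Differential forms on $\Hyp(\Sigma)$, and identities between them, are understood through their pullbacks to smooth families. A dot indicates the derivative along a tangent vector of such a family.

Diffeomorphisms act on hyperbolic structures by push-forward, $D\mapsto D\circ\wt\psi^{-1}$. If $\psi$ reverses orientation, we also compose with $z\mapsto-\ol z$. The flow of a vector field $V$ on $\Sigma$, tangent to $\pS$, thus defines a vector field $V^\sharp$ on $\Hyp(\Sigma)$, with $\dot D=-V(D)$.

\subsection{Hill operators}
Let $f$ be the restriction of $D$ to $\p\tS$. Its Schwarzian derivative $\Sch(f)=(f''/f')'-\hh(f''/f')^2$ is unchanged when $f$ is composed with an element of $G$. Hence $T=\hh\Sch(f)$ depends only on the class $[h]\in\Teich(\Sigma)$. The chain rule
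\begin{equation}\label{eq:chain}
\Sch(f\circ F)=(F')^2\,\Sch(f)\circ F+\Sch(F)
\end{equation}
gives the transformation law of a Hill potential. So $L$ is independent of the coordinate, and $[h]\mapsto L$ is equivariant. We will use the identity
\begin{equation}\label{eq:riccati}
\varphi''+(\varphi')^2=-\hh\Sch(f)\qquad\text{for}\qquad\varphi=-\hh\log f'+\on{const}.
\end{equation}

\subsection{Fenchel-Nielsen parameters}\label{subsec:fn}
Identify each oriented boundary circle with $S^1=\R/\Z$. An element of $\tDiff(\pS)$ is then a tuple $F=(F_1,\ldots,F_r)$ of diffeomorphisms of $\R$ with $F_j(x+1)=F_j(x)+1$. Extend it to a diffeomorphism $\wh F$ of $\Sigma$, given on a thin collar of the $j$-th circle by
\[ \wh F(x,y)=\big(x+\nu(y)(F_j(x)-x),\ y\big),\]
where $0\le\nu\le1$ is a cutoff function with $\nu(0)=1$. The action of $F$ on $\Teich(\Sigma)$ is push-forward by $\wh F$. Any isotopy $\psi_t$ of $\Sigma$ with $\psi_0=\on{id}$ restricts to a path $F_t$ in $\tDiff(\pS)$, and $\wh F_t^{-1}\circ\psi_t\in\DiffO(\Sigma)$. Hence the orbits of the action are the classes of hyperbolic structures under isotopies that may move boundary points.

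We use two classical facts. First, unless $\Sigma$ is a disk, each boundary circle is homotopic to a unique closed geodesic. If $b$ is its length, this geodesic cuts off a \emph{trumpet}
\[ \{z\neq0\colon\ 0\le\arg z\le\pi/2\}/(z\sim e^bz).\]
For $\chi(\Sigma)<0$ the trumpets are disjoint, and what remains is a compact surface with geodesic boundary \cite[Chapter 2]{Bo}. Second, the isotopy classes of hyperbolic metrics with geodesic boundary on this surface are parametrized bijectively by the boundary lengths $b_j>0$, together with the lengths $\ell_i>0$ and twists $\tau_i\in\R$ of a pants decomposition \cite[Section 10.6]{FM}.

Here are explicit representatives for $\chi(\Sigma)<0$. Fix a pants decomposition and a system of seams. The seams are the fixed point set of an orientation reversing involution $\sigma$ of $\Sigma$ which exchanges the two hexagons in each pair of pants. We take the boundary coordinates such that $\sigma(x)=-x$. Choose disjoint collars $U_i=S^1\times[-1,1]$ of the interior curves, away from the boundary collars, with oriented coordinates $(x,s)$ such that $\sigma(x,s)=(-x,s)$.

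Given lengths $\ell=(\ell_i)$ and $b=(b_j)$, build each pair of pants from two congruent right-angled hexagons, glue with matching seams, and attach the trumpets. The resulting surfaces form a smooth bundle, with a fiberwise reflection, over the contractible space of lengths. Trivialize it compatibly with the reflections, the collars and the boundary. This gives a smooth family $h(\ell,b)$ of $\sigma$-invariant hyperbolic structures on $\Sigma$. Up to the action of $G$, its developing map is $e^{b_jx}$ on the $j$-th boundary, and is given on $U_i$ by the case $\tau_i=0$ of
\begin{equation}\label{eq:collar}
\log D(x,s)=\ell_i\,x+\tau_i\,\beta(s)+\ii\big(\tfrac\pi2+\epsilon s\big).
\end{equation}
Here $\epsilon=\epsilon(\ell,b)>0$ is small, and $\beta$ is a fixed smooth function, equal to $0$ near $s=-1$ and to $1$ near $s=1$.

For arbitrary $\tau_i$, formula \eqref{eq:collar} defines a hyperbolic structure on $U_i$ which agrees with the previous one near $\p U_i$. This is the (right) twist by $\tau_i$, and it fixes our sign convention. Finally, pull back by $\wh F$, and call the result $h(\ell,\tau,b,F)$. On its $j$-th boundary,
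\begin{equation}\label{eq:TF}
f=e^{b_jF_j},\qquad T=-\tfrac14b_j^2(F_j')^2+\hh\Sch(F_j).
\end{equation}
An element $E\in\tDiff(\pS)$ acts by $F\mapsto F\circ E^{-1}$, so that $v^\sharp$ is given by $\dot F_j=-vF_j'$. These vectors exhaust the $F$-directions.

For the annulus, we start from $(\ol\HH-\{0,\infty\})/(z\sim e^bz)$, with boundary coordinates $z=e^{bx}$ and $-1/z=e^{bx}$, and pull back by $\wh F$. Then \eqref{eq:TF} holds with $b_1=b_2=b$.

\begin{proposition}\label{prop:param}
For $\chi(\Sigma)<0$, the parameters $(\ell,\tau,b,F)$ identify
\[ \Teich(\Sigma)\cong(\R_{>0}\times\R)^{3g-3+r}\times\big(\R_{>0}\times\tDiff(S^1)\big)^r.\]
For the annulus, $\Teich(\Sigma)$ is the space of triples $(b,F_1,F_2)$, modulo $(F_1,F_2)\sim(F_1+t,F_2-t)$ for $t\in\R$. For the disk, it is the space of orientation preserving diffeomorphisms $f\colon\pS\to\p\ol\HH$, modulo $G$.
\end{proposition}
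\begin{proof}
By the facts just recalled, the orbits of $\tDiff(\pS)$ are labeled by $(\ell,\tau,b)$ in the first case, and by $b$ in the second. For the disk, $D$ is a diffeomorphism onto $\ol\HH$, and there is a single orbit.

An element $F$ fixes $[h]$ if and only if it is the boundary restriction of an isotopy from the identity to an isometry of $h$. Lift the isotopy to $\tS$. Its end point commutes with deck transformations, and so corresponds under $D$ to an element of $G$ centralizing the holonomy. The centralizer is trivial for $\chi(\Sigma)<0$, is the group of dilations for the annulus, and is $G$ for the disk. This gives the three descriptions.
\end{proof}

These descriptions make $\Teich(\Sigma)$ a Fr\'echet manifold. By construction, smooth maps into it lift locally to smooth families. Conversely, a smooth family has smooth parameters, since lengths and twists are smooth functions of the holonomy, and $F$ is then read off from the boundary values of $D$.

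\section{The 2-form on $\Hyp(\Sigma)$}\label{sec:form}

\subsection{The triangle cocycle}
Choose a nonzero tangent vector $e_p$ at every point $p\in\Sigma$. Along $\pS$ we take a smooth vector field $\p_x$ tangent to the boundary. In the interior no continuity is required. Lift these vectors to $\tS$, and let $D_p\in\C$ be the derivative of $D$ along $e_p$. For distinct $p,q\in\tS$ define
\[ \Lambda(p,q)=\f{(D(p)-D(q))^2}{D_p\,D_q}.\]
For boundary points this is the square of a lambda length in the sense of \cite{Pe1}.

M\"obius transformations satisfy $(Mz_1-Mz_2)^2=M'(z_1)M'(z_2)(z_1-z_2)^2$. Hence $\Lambda(p,q)$ does not depend on the choice of developing map, and we may always choose one with $D(p),D(q)\neq\infty$. For the same reason, $\Lambda$ is invariant under simultaneous deck transformations of $p$ and $q$. It is nonzero because $D$ is injective. We obtain closed, complex valued 1-forms on $\Hyp(\Sigma)$,
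\[ \theta_{pq}=\theta_{qp}=\hh\,\d\log\Lambda(p,q),\]
and we put $\theta_{pp}=0$. For any three points of $\tS$, let
\begin{equation}\label{eq:Omega}
\begin{split}
\Omega_{pqw}&=\theta_{pq}\wedge\theta_{pw}+\theta_{qw}\wedge\theta_{qp}+\theta_{wp}\wedge\theta_{wq}\\
&=(\theta_{pq}-\theta_{qw})\wedge(\theta_{pw}-\theta_{qw}).
\end{split}
\end{equation}
This closed 2-form is alternating in $p,q,w$.

\begin{lemma}\label{lem:cocycle}
For any four points of $\tS$, labeled $0,1,2,3$,
\[ \Omega_{123}-\Omega_{023}+\Omega_{013}-\Omega_{012}=0.\]
\end{lemma}
\begin{proof}
The left side is alternating in the four points, so we may assume that they are distinct. The first line of \eqref{eq:Omega} has one term for each corner of the triangle. The three corners at the point $0$ contribute
\[ -(\theta_{01}\wedge\theta_{02}+\theta_{02}\wedge\theta_{03}+\theta_{03}\wedge\theta_{01}).\]
The other points contribute the images of this expression under the even permutations $(01)(23)$, $(02)(13)$, $(03)(12)$. With
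\[ A=\theta_{01}+\theta_{23},\qquad B=\theta_{02}+\theta_{13},\qquad C=\theta_{03}+\theta_{12},\]
the total is $-(A\wedge B+B\wedge C+C\wedge A)=(A-B)\wedge(C-B)$.

Let $z_0,\ldots,z_3$ be the images of the points under $D$. Their cross ratio satisfies the Ptolemy relation:
\[ R=\f{(z_0-z_1)(z_2-z_3)}{(z_0-z_2)(z_1-z_3)},\qquad 1-R=\f{(z_0-z_3)(z_1-z_2)}{(z_0-z_2)(z_1-z_3)}.\]
The factors $D_p$ cancel in $A-B$ and $C-B$, leaving $A-B=\d\log R$ and $C-B=\d\log(1-R)$. Both are multiples of $\d R$, so their product is zero.
\end{proof}

For a singular 2-simplex $\Delta$ in $\Sigma$, put $\Omega(\Delta)=\Omega_{pqw}$, where $p,q,w$ are the vertices of a lift to $\tS$. The lemma says that $\Omega$ is a singular cocycle on $\Sigma$, with values in closed 2-forms on $\Hyp(\Sigma)$.

\subsection{The boundary term}
For nearby points $x,\xi$ of $\p\tS$, the function
\[ \f{\Lambda(x,\xi)}{(x-\xi)^2}=\Big(\f{f(x)-f(\xi)}{x-\xi}\Big)^2\f{1}{f'(x)f'(\xi)}\]
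is smooth, symmetric, and equal to $1$ on the diagonal. By symmetry, its first derivatives vanish there. The factor $(x-\xi)^2$ does not depend on the hyperbolic structure, so it does not affect $\theta_{x\xi}$. Thus $\theta$ is real and smooth on all of $\p\tS\times\p\tS$, and
\begin{equation}\label{eq:diagonal}
\theta_{x\xi}=O\big((x-\xi)^2\big).
\end{equation}
For $p,x\in\p\tS$ put $\eta_p(x)=\theta_{px}\wedge\p_x\theta_{px}$. Given a path $\gamma$ in $\pS$, with a lift running from $p$ to $q$, integrate along this lift to define
\[ H(\gamma)=\int_p^q\eta_p(x)\,dx.\]
This is a closed 2-form on $\Hyp(\Sigma)$, since $\theta_{px}$ and $\p_x\theta_{px}$ are closed for every $x$.

\begin{lemma}\label{lem:relative}
Every singular 2-simplex $\Delta$ in $\pS$ satisfies $\Omega(\Delta)+H(\p\Delta)=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:Omega} and \eqref{eq:diagonal}, we have $\p_\xi|_{\xi=x}\,\Omega_{px\xi}=\eta_p(x)$. Differentiating Lemma \ref{lem:cocycle} for the points $p,q,x,\xi$ with respect to $\xi$, at $\xi=x$, therefore gives
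\[ \eta_q(x)-\eta_p(x)+\p_x\Omega_{pqx}=0.\]
If $p,q,w$ are the vertices of a lift of $\Delta$, then
\[ H(\p\Delta)=\int_q^w\eta_q\,dx-\int_p^w\eta_p\,dx+\int_p^q\eta_p\,dx=\int_q^w(\eta_q-\eta_p)\,dx=-\Omega_{pqw}.\qedhere\]
\end{proof}

\subsection{Evaluation on the fundamental class}

\begin{definition}
Let $\mathsf{c}$ be a singular 2-chain with boundary in $\pS$, representing the fundamental class in $H_2(\Sigma,\pS;\Z)$. We define
\[ \omega=\on{Re}\,\Omega(\mathsf{c})+H(\p\mathsf{c}).\]
\end{definition}

For a triangulation with positively oriented triangles, this is formula \eqref{eq:main}. We allow triangles with identified vertices or sides. The two opposite parametrizations of an interior edge cancel after adding degenerate simplices, on which $\Omega$ vanishes.

\begin{theorem}\label{th:form}
The 2-form $\omega$ on $\Hyp(\Sigma)$ is closed, and independent of all choices. It is preserved by orientation preserving diffeomorphisms of surfaces, and changes sign under orientation reversing ones.
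\end{theorem}
\begin{proof}
Each term is closed. Two choices of $\mathsf{c}$ differ by the boundary of a 3-chain plus a 2-chain in $\pS$. These contribute zero, by Lemmas \ref{lem:cocycle} and \ref{lem:relative}.

A change of the vector field $\p_x$ along $\pS$ multiplies $\Lambda(p,q)$ by a factor independent of the hyperbolic structure. It therefore changes neither $\theta_{pq}$ nor $\eta_p(x)\,dx$. Next, consider two choices of the vectors $e_p$ in the interior. Take two triangulations with no common vertex. There is a third choice which agrees with the first at the vertices of the first triangulation, and with the second at those of the second. Since \eqref{eq:main} involves interior vectors only at the vertices, all three choices give the same form.

An orientation preserving diffeomorphism carries one set of choices to another, and so preserves $\omega$. An orientation reversing diffeomorphism replaces $\Lambda$ by its complex conjugate, and the fundamental class by its negative.
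\end{proof}

\section{The Virasoro moment map}\label{sec:moment}

\subsection{The moment map condition}
We need one integration by parts. Let $\varphi(x)$ be a function depending on parameters, and let $X$ be a tangent vector to the parameter space along which $\dot\varphi=\hh v'-v\varphi'$. Assume either that $v$ has compact support in the open interval of integration, or that the integral is over a circle. Then
\begin{equation}\label{eq:parts}
\begin{split}
\iota(X)\int\d\varphi\wedge\d\varphi'\ dx&=2\int\dot\varphi\ \d\varphi'\ dx=\int(v'-2v\varphi')\,\d\varphi'\ dx\\
&=-\int v\ \d\big(\varphi''+(\varphi')^2\big)\,dx.
\end{split}
\end{equation}
The hypothesis on $\dot\varphi$ holds for $\varphi=-\hh\log f'$ whenever $\dot f=-vf'$.

\begin{theorem}\label{th:moment}
If $V$ is a vector field on $\Sigma$ with $V|_{\pS}=v(x)\p_x$, then
\[ \iota(V^\sharp)\omega=\int_{\pS}v\ \d T\ dx.\]
\end{theorem}
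\begin{proof}
Both sides are linear in $V$. Using two triangulations with no common vertex and a partition of unity, we may assume that $V$ vanishes near the vertices of the triangulation in \eqref{eq:main}. Then $\iota(V^\sharp)\theta_{pq}=0$ for all vertices $p,q$, so the triangles do not contribute.

On the interior of a boundary edge $pq$, put $\varphi(x)=\hh\log\Lambda(p,x)$. The term for this edge is $\int_p^q\d\varphi\wedge\d\varphi'\,dx$. Normalize the developing maps by $f(p)=\infty$. Then
\[ \varphi(x)=-\hh\log f'(x)-\hh\log\,(-1/f)'(p).\]
The last term does not depend on $x$, and its derivative along $V^\sharp$ is zero. Since $\dot f=-vf'$, equations \eqref{eq:parts} and \eqref{eq:riccati} show that the edge contributes $\int_p^qv\,\d T\,dx$. Now sum over the boundary edges.
\end{proof}

\subsection{Descent to $\Teich(\Sigma)$}

\begin{proposition}\label{prop:descent}
The form $\omega$ descends to a closed 2-form on $\Teich(\Sigma)$.
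\end{proposition}
\begin{proof}
We must show that two smooth families $h_t,h^*_t$ with the same image in $\Teich(\Sigma)$ give the same pullback of $\omega$. Write $h^*_t=(\psi_t)_*h_t$ with $\psi_t\in\DiffO(\Sigma)$. We first check that $\psi_t$ is smooth in $t$. It has a lift $\wt\psi_t$ which fixes $\p\tS$ and commutes with deck transformations, and $D^*_t\circ\wt\psi_t=M_t\circ D_t$ for some $M_t\in G$. The element $M_t$ takes $D_t(p)$ to $D^*_t(p)$ for $p\in\p\tS$. If $\Sigma$ is closed, it takes the attracting fixed points of the first holonomy to the corresponding points of the second. Three such points determine $M_t$, so it is smooth in $t$. Hence so is $\wt\psi_t=(D_t^*)^{-1}\circ M_t\circ D_t$.

At a given parameter value $t_0$ we may assume $\psi_{t_0}=\on{id}$, by Theorem \ref{th:form}. Corresponding tangent vectors of the two families then differ by vectors $V^\sharp$ with $V|_{\pS}=0$. These lie in the kernel of $\omega$, by Theorem \ref{th:moment}.
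\end{proof}

The mapping class group and $\tDiff(\pS)$ act through orientation preserving diffeomorphisms of $\Sigma$. Thus Theorem \ref{th:form} gives all of Theorem A except for nondegeneracy, which is Proposition \ref{prop:nondeg} below. Since $V^\sharp$ descends to $v^\sharp$, Theorem \ref{th:moment} and the equivariance \eqref{eq:chain} prove Theorem B.

\subsection{Hill potential and geodesic curvature}

\begin{proof}[Proof of Theorem C]
Let $z(x,y)$ be a hyperbolic chart with finite values. Then $z(x,0)=f(x)$ and $\on{Im}z=m(x)y+O(y^2)$ with $m>0$, and the area form gives $a=f'/m$. The curve $x\mapsto z(x,y)$ has slope angle
\[ \alpha=\arg z'=\mu y+O(y^2),\qquad\mu=m'/f'.\]
Its geodesic curvature in the upper half plane is
\[ \cos\alpha+\on{Im}(z)\f{\alpha'}{|z'|}=1+\Big(\f{\mu'}{a}-\f{\mu^2}{2}\Big)y^2+O(y^3).\]
Introduce a boundary coordinate $\xi$ by $\xi'=a$. Then $f_\xi=m$ and $f_{\xi\xi}/f_\xi=\mu$. Hence $c=\mu_\xi-\hh\mu^2$ is the Schwarzian derivative of $f$ with respect to $\xi$. By \eqref{eq:chain},
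\[ 2T=a^2c+\Sch(\xi)=a^2c+\f{a''}{a}-\f32\Big(\f{a'}{a}\Big)^2.\qedhere\]
\end{proof}

\section{The Wolpert formula}\label{sec:wolpert}
We now evaluate \eqref{eq:main} on the family $h(\ell,\tau,b,F)$ of Section \ref{subsec:fn}.

\subsection{Contribution of a collar}
Fix a collar $U=U_i$, and drop the index. In its universal cover $\R\times[-1,1]$, put $p_k=(k,-1)$ and $q_k=(k,1)$. The positively oriented triangles $p_1q_1p_0$ and $q_0p_0q_1$ project to a triangulation of $U$, with one vertex on each boundary circle. Take $e_p=\p_x$ at these vertices.

\begin{lemma}\label{lem:collar}
These two triangles contribute $\hh\,\d\ell\wedge\d\tau$ to $\omega$.
\end{lemma}
\begin{proof}
By \eqref{eq:collar} we have $D_p=\ell\,D(p)$, so
\[ \Lambda(p,q)=\f{4}{\ell^2}\sinh^2\f{\log D(p)-\log D(q)}{2}.\]
Put $\zeta=\tau+2\ii\epsilon$. For either triangle $pqw$, the differences of $\log D$ along the sides $pq$, $pw$, $qw$ are $\zeta$, $\ell$, $\zeta+\ell$, up to sign. By \eqref{eq:Omega}, each triangle gives
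\[ \Omega_{pqw}=\d\log\f{\sinh(\zeta/2)}{\sinh((\zeta+\ell)/2)}\wedge\d\log\f{\sinh(\ell/2)}{\sinh((\zeta+\ell)/2)}.\]
Let $A,B,C$ be the hyperbolic cotangents of $\zeta/2$, $\ell/2$, $(\zeta+\ell)/2$. The addition formula reads $C(A+B)=AB+1$. Therefore
\begin{align*}
4\,\Omega_{pqw}&=\big((A-C)\,\d\zeta-C\,\d\ell\big)\wedge\big((B-C)\,\d\ell-C\,\d\zeta\big)\\
&=\big(AB-C(A+B)\big)\,\d\zeta\wedge\d\ell=\d\ell\wedge\d\zeta.
\end{align*}
Add the two triangles and take the real part.
\end{proof}

\subsection{The trumpet form}
On $N=\R_{>0}\times\tDiff(S^1)$, with points $(b,F)$, consider the closed 2-form appearing in Theorem D,
\[ \omega_N=-\f14\,\d\int_{S^1}\Big(b^2F'\,\d F+\f{\d F''}{F'}\Big)dx.\]
Let $T$ be given by \eqref{eq:TF}, and let $Z$ be the vector field with $\dot b=0$, $\dot F=1$.

\begin{lemma}\label{lem:trumpet}
We have $\iota(v^\sharp)\omega_N=\int_{S^1}v\,\d T\,dx$ and $\iota(Z)\omega_N=\hh\,b\,\d b$.
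\end{lemma}
\begin{proof}
With $\varpi=b^2\int_{S^1}F'\,\d F\,dx$ and $\varphi=-\hh\log F'$, we have
\[ \omega_N=-\tfrac14\,\d\varpi+\int_{S^1}\d\varphi\wedge\d\varphi'\ dx.\]
The 1-form $\varpi$ is invariant under $F\mapsto F\circ E^{-1}$, by a change of variables. Cartan's formula gives
\[ \iota(v^\sharp)\d\varpi=-\d\,\iota(v^\sharp)\varpi=\d\int_{S^1}v\,b^2(F')^2\,dx.\]
By \eqref{eq:parts} and \eqref{eq:riccati}, the second term of $\omega_N$ contracts to $\int_{S^1}v\,\d(\hh\Sch(F))\,dx$. Together with \eqref{eq:TF}, this proves the first identity. For the second, note that $F\mapsto F+t$ preserves both $\varpi$ and $\varphi$, and that $\iota(Z)\varpi=b^2$.
\end{proof}

\subsection{The form in Fenchel-Nielsen parameters}

\begin{proof}[Proof of Theorem D]
Let $\kappa$ be the difference of the two sides. It is a closed 2-form. Extend the triangulations of the collars $U_i$ to a triangulation of $\Sigma$. Each term of \eqref{eq:main} depends only on the hyperbolic structure near its triangle or edge. Hence the terms outside the collars involve neither the $\tau_i$ nor their differentials, and Lemma \ref{lem:collar} shows that $\iota(\p/\p\tau_i)\kappa=0$. By Theorem B and Lemma \ref{lem:trumpet}, also $\iota(v^\sharp)\kappa=0$ for all $v$.

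These vectors span the tangent spaces to the fibers of the projection $(\ell,\tau,b,F)\mapsto(\ell,b)$, and the fibers are convex. Being closed, $\kappa$ is the pullback of its restriction to the section $\tau=0$, $F=\on{id}$. The right side of Theorem D restricts to zero on this section. So does $\omega$, because the reflection $\sigma$ fixes every $h(\ell,b)$ and changes the sign of $\omega$. Thus $\kappa=0$.
\end{proof}

For the annulus, the pullback of $\omega$ to the space of triples $(b,F_1,F_2)$ is
\begin{equation}\label{eq:annulus}
\omega_N(b,F_1)+\omega_N(b,F_2).
\end{equation}
Indeed, the two forms have the same contractions with the vectors $v^\sharp$, and these span a hyperplane in each tangent space.

\subsection{Nondegeneracy}
The next result completes the proof of Theorem A.

\begin{proposition}\label{prop:nondeg}
A tangent vector $X$ to $\Teich(\Sigma)$ with $\iota(X)\omega=0$ is zero.
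\end{proposition}
\begin{proof}
Pairing $X$ with all $v^\sharp$ gives $\dot T=0$, by Theorem B. On a component of $\p\tS$, write $\dot f=P\circ f$. By \eqref{eq:chain}, we have $2\dot T=(f')^2\,P'''\circ f$. Hence $P$ is a polynomial of degree at most $2$, that is, an infinitesimal M\"obius transformation. For the disk, this means $X=0$.

In the other cases, $f=e^{b_jF_j}$ on the $j$-th boundary. Dividing $\dot f=P\circ f$ by $f$, we find constants $c_-,c_0,c_+$ with
\[ \dot b_jF_j+b_j\dot F_j=c_-e^{-b_jF_j}+c_0+c_+e^{b_jF_j}\]
on all of $\R$. The functions $\dot F_j$ and $F_j(x)-x$ are periodic. Letting $x\to\pm\infty$, we obtain first $c_\pm=0$, and then $\dot b_j=0$. So $\dot F_j$ is a constant $t_j$.

If $\chi(\Sigma)<0$, Theorem D and Lemma \ref{lem:trumpet} now give
\[ 0=2\,\iota(X)\omega=\sum_i(\dot\ell_i\,\d\tau_i-\dot\tau_i\,\d\ell_i)+\sum_jt_j\,b_j\,\d b_j,\]
and therefore $X=0$. For the annulus, \eqref{eq:annulus} gives $t_1+t_2=0$. This again means $X=0$, by Proposition \ref{prop:param}.
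\end{proof}

\begin{remark}\label{rem:same}
For $\chi(\Sigma)<0$, the form $\omega$ is determined by Theorem D. For the disk and the annulus it is determined by Theorem B, since the orbits of $\tDiff(\pS)$ have codimension at most one. It therefore coincides with the form constructed in \cite{AM} from the trace form on $\mathfrak{sl}(2,\R)$. Other invariant metrics rescale $\omega$ and $\Phi$ by a common constant.
\end{remark}

\subsection{Darboux coordinates}
The Darboux coordinates of \cite{AM}, which build on \cite{ACY}, can be verified in the same way as \eqref{eq:annulus}. Put $u=\log F'+b\,(F-x)$. The map $(b,F)\mapsto(b,u)$ is a diffeomorphism from $N$ onto $\R_{>0}\times C^\infty(S^1)$, with inverse given by $e^{bF(x)}=b\int_{-\infty}^xe^{u(\xi)+b\xi}\,d\xi$. Expand
\[ u=u_0+\sum_{n>0}(A_n\cos2\pi nx+B_n\sin2\pi nx).\]

\begin{proposition}
In these coordinates,
\[ \omega_N=-\f12\,\d b\wedge\d u_0+\f\pi2\sum_{n>0}n\ \d A_n\wedge\d B_n.\]
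\end{proposition}
\begin{proof}
The right side equals $-\hh\,\d b\wedge\d u_0+\f14\int_{S^1}\d u\wedge\d u'\,dx$. Put $J=u'+b$. Then $J=f''/f'$ for $f=e^{bF}$, so $T=\hh J'-\f14J^2$. Along $v^\sharp$ we have $\dot u=-v'-vJ$. The contraction of the right side with $v^\sharp$ is thus
\[ \f12\int_{S^1}\dot u\ \d J\ dx=\int_{S^1}v\ \d T\ dx=\iota(v^\sharp)\omega_N.\]
Since the vectors $v^\sharp$ span a hyperplane in each tangent space, the two forms agree.
\end{proof}

Together with Theorem D, this gives global Darboux coordinates on $\Teich(\Sigma)$ for $\chi(\Sigma)<0$, after rescaling by constants.

\end{document}
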